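\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\bH{\mathbf{H}}
\newcommand\cG{\mathcal{G}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\YM}{\mathscr{Y}\!\!\mathscr{M}}

\begin{document}

\title[Distance to flat connections]{A short proof of the nonlinear estimate for the distance to flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group and $A$ a connection on a principal $G$-bundle over a closed Riemannian manifold of dimension $d\geq2$, with curvature that is small in $L^p$ for some $p>d/2$. A theorem of Feehan, correcting an assertion of Uhlenbeck, places $A$ in Coulomb gauge relative to a flat connection at $W^{1,r}$-distance at most $C\|F_A\|_{L^r}^\lambda$, for $1<r\leq p$. His proof rests on the {\L}ojasiewicz--Simon gradient inequality and on global existence and convergence of a Yang--Mills gradient flow. We give a proof that needs neither. It uses Uhlenbeck compactness, Hodge theory, the Implicit Function Theorem, and one application of the classical {\L}ojasiewicz inequality in Euclidean space. We recover Feehan's value of $\lambda$, including $\lambda=1$ in the Morse--Bott case, and show that only the $L^1$ norm of the curvature need carry the exponent $\lambda$.
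\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}
Throughout, $(X,g)$ is a closed, smooth Riemannian manifold of dimension $d\geq 2$, and $P\to X$ is a smooth principal bundle whose structure group $G$ is a compact Lie group. The flat connections on $P$ are the zeros of the Yang--Mills energy,
\[
  \YM(A)=\tfrac12\|F_A\|_{L^2(X)}^2.
\]
Over a ball, a connection with small curvature is gauge equivalent to one whose $W^{1,p}$-distance to the product connection is at most $C\|F_A\|_{L^p}$, by a theorem of Uhlenbeck \cite{UhlLp}. Our subject is the corresponding estimate over $X$,
\begin{equation}
\label{eq:Intro}
  \|v(A)-\Gamma\|_{W^{1,p}(X)}\leq C\|F_A\|_{L^p(X)}^\lambda,
\end{equation}
in which the gauge transformation $v$ and the flat connection $\Gamma$ depend on $A$.

Uhlenbeck \cite[Corollary 4.3]{UhlChern} stated \eqref{eq:Intro} with $\lambda=1$. An example of Mrowka shows that $\lambda\leq1/2$ is necessary for $\mathrm{SU}(2)$ connections over the two-torus, where Nishinou \cite{Nishinou} obtained an estimate of this type with $\lambda=1/2$. Fukaya \cite[Proposition 3.1]{Fukaya} treated anti-self-dual connections in dimension four by patching local gauges. See \cite[Section 1 and Appendix A]{Feehan} for the example and for this history.

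The general result is due to Feehan \cite[Theorem 10]{Feehan}. He develops the local theory of Yang--Mills gradient flow on a Coulomb-gauge slice, proves global existence and convergence with the {\L}ojasiewicz--Simon gradient inequality of \cite{FM}, bounds the lengths of flowlines, and uses an energy gap to see that their limits are flat. We know of no other proof in this generality. The related theorem of Dayaprema and Waldron \cite{DW}, which deforms connections with Morrey-small curvature to flat ones, also uses a flow. The proof given here is elliptic.

\subsection{Main results}
\label{subsec:Main_results}
Fix $p\in(d/2,\infty)$ and a smooth connection $A_1$ on $P$, which defines the Sobolev norms $W^{1,r}_{A_1}$. Write $\Aut^{2,p}(P)$ for the group of $W^{2,p}$ gauge transformations.

\begin{mainthm}[Nonlinear estimate for the distance to flat connections]
\label{mainthm:Global}
There are constants $\eps,\lambda\in(0,1]$ and, for each $r\in(1,p]$, a constant $C_r$, depending on $A_1,g,G,P,p$, for which the following holds. If $A$ is a $W^{1,p}$ connection on $P$ with $\|F_A\|_{L^p(X)}<\eps$, then there are a smooth flat connection $\Gamma$ on $P$ and $v\in\Aut^{2,p}(P)$ such that
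\begin{gather}
\label{eq:Coulomb}
  d_\Gamma^*(v(A)-\Gamma)=0,
  \\
\label{eq:Main}
  \|v(A)-\Gamma\|_{W^{1,r}_{A_1}(X)}\leq C_r\left(\|F_A\|_{L^r(X)}+\|F_A\|_{L^1(X)}^\lambda\right)
\end{gather}
for all $r\in(1,p]$. In particular, after enlarging $C_r$,
\begin{equation}
\label{eq:Feehan}
  \|v(A)-\Gamma\|_{W^{1,r}_{A_1}(X)}\leq C_r\|F_A\|_{L^r(X)}^\lambda .
\end{equation}
\end{mainthm}

Theorem \ref{mainthm:Global} follows by compactness from a local result, which also identifies the exponent. Given a smooth flat connection $\Gamma_0$, the \emph{slice} through $\Gamma_0$ is the space of connections $\Gamma_0+a$ of class $W^{1,\max\{p,2\}}$ with $d_{\Gamma_0}^*a=0$. One says that $\YM$ is \emph{Morse--Bott} at $\Gamma_0$ if its critical points in the slice form, near $\Gamma_0$, a $C^2$ submanifold whose tangent space at $\Gamma_0$ is the kernel of the Hessian on the slice \cite[Definition 7.6]{Feehan}. We call $\theta\in[1/2,1)$ a \emph{gradient exponent} at $\Gamma_0$ if
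\begin{equation}
\label{eq:Gradient}
  \YM(A)^\theta\leq C\|\Pi_{\Gamma_0}d_A^*F_A\|_{W^{-1,2}(X)}
\end{equation}
for all $A$ near $\Gamma_0$ in the slice, where $\Pi_{\Gamma_0}$ is $L^2$-orthogonal projection onto the kernel of $d_{\Gamma_0}^*$.

\begin{mainthm}[Local estimate and value of the exponent]
\label{mainthm:Local}
For each smooth flat connection $\Gamma_0$ on $P$, there are constants $\delta,\lambda\in(0,1]$ and $C_r$ such that \eqref{eq:Coulomb} and \eqref{eq:Main} hold, for some smooth flat $\Gamma$ and some $v\in\Aut^{2,p}(P)$, whenever $A$ is a $W^{1,p}$ connection with $\|A-\Gamma_0\|_{L^{2p}(X)}<\delta$. Moreover:
\begin{enumerate}
\item\label{item:MB} If $\YM$ is Morse--Bott at $\Gamma_0$, one may take $\lambda=1$.
\item\label{item:Theta} If $\theta$ is a gradient exponent at $\Gamma_0$, one may take $\lambda=2(1-\theta)$.
\item\label{item:Uniform} A value of $\lambda$ that may be taken at every $\Gamma_0$ may be taken in Theorem \ref{mainthm:Global}.
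\end{enumerate}
\end{mainthm}

\begin{rmk}[Comparison with Feehan's statement]
\label{rmk:Comparison}
The conclusions of \cite[Theorem 10]{Feehan} are \eqref{eq:Coulomb}, \eqref{eq:Feehan}, and the resulting bound on the distance from $[A]$ to the moduli space of flat connections. The exponent there is $2/\alpha$ with $\alpha=1/(1-\theta)$, as in Item \eqref{item:Theta}. As in Feehan's proof, the Morse--Bott hypothesis is imposed at the center of the slice. If it holds at every flat connection, Items \eqref{item:MB} and \eqref{item:Uniform} give Uhlenbeck's linear estimate. Inequality \eqref{eq:Gradient} appears only as the hypothesis of Item \eqref{item:Theta} and is used nowhere else.
\end{rmk}

\subsection{The method and its sources}
\label{subsec:Method}
On the slice through $\Gamma_0$, the Kuranishi map sends $a$ to its harmonic part plus a linear function of the curvature of $\Gamma_0+a$. Every nearby connection in the slice is therefore close to the finite-dimensional Kuranishi family, with an error that is linear in its curvature. The energy is analytic on that family, so the {\L}ojasiewicz inequality supplies a nearby flat connection $\Gamma$. This already bounds the distance to the moduli space.

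It remains to arrange the Coulomb condition relative to $\Gamma$ in place of $\Gamma_0$. (The argument in \cite[Section 9.1]{Feehan} keeps that condition relative to the center of the slice.) The constants in the usual slice theorem at $\Gamma$ involve the least positive eigenvalue of $d_\Gamma^*d_\Gamma$, which tends to zero when $\Gamma$ approaches a connection with a stabilizer of larger dimension. We instead solve the gauge equation modulo the Lie algebra of the stabilizer of $\Gamma_0$, and then minimize over that compact group.

The reduction is the method of Kuranishi \cite{Kuranishi}; for its use in describing the flat connections themselves, see \cite[Theorem 12.1.1]{MMR}. Combining a finite-dimensional reduction with the {\L}ojasiewicz inequalities is Simon's idea \cite{Simon}. The closest precedents for our use of it are the stability theorems of Chodosh, Engelstein, and Spolaor \cite{CES} for isoperimetric regions and of Engelstein, Neumayer, and Spolaor \cite{ENS} for Yamabe metrics. The construction of Coulomb gauges by the Implicit Function Theorem and their interpretation as critical points of the $L^2$ distance are standard \cite[Section 2.3]{DK}, \cite{Wehrheim}. What we add is the application of this scheme to \eqref{eq:Intro}, with $L^1$ control of the curvature, and the uniform gauge fixing in Proposition \ref{prop:Gauge}.

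\subsection{Outline}
Section \ref{sec:Preliminaries} contains notation and the results that we quote. Section \ref{sec:Kuranishi} finds the flat connection and Section \ref{sec:Gauge} finds the gauge transformation. In Section \ref{sec:Proofs} we combine them to prove the estimates, and in Section \ref{sec:Exponent} we identify the exponent.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{Results of {\L}ojasiewicz and Uhlenbeck}
Besides linear elliptic theory, the Sobolev embeddings, and the smooth and analytic Implicit Function Theorems in Banach spaces \cite[Section 15]{Deimling}, we use two results.

\begin{thm}[{\L}ojasiewicz distance inequality]
\label{thm:Lojasiewicz}
(See {\L}ojasiewicz \cite{Lojasiewicz} or Bierstone and Milman \cite[Theorem 6.4 and Remark 6.5]{BM}.)
If $f$ is real analytic near $0\in\RR^n$ and $f(0)=0$, then there are $C>0$ and $\alpha\geq2$ such that $\dist(x,f^{-1}(0))^\alpha\leq C|f(x)|$ for all $x$ near $0$.
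\end{thm}

\begin{thm}[Weak compactness and local gauges]
\label{thm:Uhlenbeck}
(See Uhlenbeck \cite[Theorems 1.5 and 1.3]{UhlLp} or Wehrheim \cite[Theorems 7.1 and 6.1]{Wehrheim}.)
Let $p>d/2$.
\begin{enumerate}
\item A sequence of $W^{1,p}$ connections on $P$ with curvatures bounded in $L^p$ has a subsequence that converges weakly in $W^{1,p}$ after $W^{2,p}$ gauge transformations.
\item If $\Gamma$ is a flat $W^{1,p}$ connection, then near each point of $X$ there is a $W^{2,p}$ section $s$ of $P$ with $s^*\Gamma=0$.
\end{enumerate}
\end{thm}

The second item is the local Coulomb gauge theorem for zero curvature. It has the following familiar consequence.

\begin{lem}[Smooth representatives of flat connections]
\label{lem:Smooth}
If $\Gamma$ is a flat $W^{1,p}$ connection, then $u(\Gamma)$ is smooth for some $u\in\Aut^{2,p}(P)$.
\end{lem}

\begin{proof}
The transition functions between the sections $s$ are locally constant. They define a smooth bundle $P'$ and a $W^{2,p}$ isomorphism $f:P'\to P$ such that $f^*\Gamma$ is smooth. Since $f$ is continuous, there is also a smooth isomorphism $f_0:P'\to P$. Take $u=f\circ f_0^{-1}$.
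\end{proof}

\subsection{Notation near a flat connection}
Put
\[
  q:=2p>d,\qquad q':=q/(q-1)<2.
\]
Then $W^{1,p}\subset L^q$ is compact, and $W^{1,q}\subset C^0$ is closed under multiplication. We abbreviate the $L^r$ and $W^{k,r}$ norms by $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$, and the $L^2$ pairing by $(\cdot,\cdot)$. We regard $G$ as a group of orthogonal matrices, with an invariant inner product on its Lie algebra.

Fix a smooth flat connection $\Gamma_0$, set $D:=d_{\Gamma_0}$, and label the connection $\Gamma_0+a$ by the $\ad P$-valued one-form $a$. Thus
\begin{gather*}
  F(a)=Da+\tfrac12[a,a],\qquad u(a)=u^{-1}au+u^{-1}Du,\\
  d_ab=Db+[a,b],\qquad d_a^*b=D^*b+a\times b,
\end{gather*}
where $\times$ denotes a bounded pointwise bilinear operation. Gauge transformations act on the right. The bracket is symmetric on one-forms, so
\begin{equation}
\label{eq:Difference}
  F(a)-F(c)=D(a-c)+\tfrac12[a+c,a-c].
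\end{equation}
Since $\langle b,[b,\eta]\rangle=0$ for one-forms $b$ and zero-forms $\eta$, we also have
\begin{equation}
\label{eq:Symmetry}
  d_a^*(a-c)=d_c^*(a-c).
\end{equation}
These identities hold in the sense of distributions for $a,c\in L^q$. By smooth approximation of $u$, a $W^{1,q}$ gauge transformation $u$ applied to both $a$ and $c$ preserves the equation $d_c^*(a-c)=0$, and $F(u(a))=u^{-1}F(a)u$ whenever $F(a)\in L^p$.

Constants $C$ may depend on $A_1,g,G,P,p,\Gamma_0$ and on the exponent $\lambda$ or $\theta$ in question, and $C_r$ may also depend on $r$. They never depend on the small parameter $\delta$. To \emph{absorb} a term is to move it to the left-hand side of an inequality when its coefficient is at most $1/2$.

\subsection{Linear estimates}
Since $D^2=0$, Hodge theory applies. Let $\bH^i$ be the finite-dimensional space of smooth $\ad P$-valued $i$-forms annihilated by $D$ and $D^*$, with $L^2$ norm written $|\cdot|$. Let $\Pi$ be the orthogonal projection onto $\bH^i$, and let $\cG$ be the Green's operator of $DD^*+D^*D$. It has kernel $\bH^i$, commutes with $D$ and $D^*$, and is bounded from $W^{k,r}$ to $W^{k+2,r}$ for all integers $k$ and $1<r<\infty$. Define an operator $K$ of order $-1$, with values in one-forms, by
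\[
  K:=D\cG\ \text{ on zero-forms},\qquad K:=D^*\cG\ \text{ on two-forms}.
\]
Every distributional one-form $b$ then satisfies
\begin{equation}
\label{eq:Hodge}
  b=\Pi b+KDb+KD^*b.
\end{equation}

\begin{lem}[Product estimates]
\label{lem:Linear}
For $s\in\{q',q\}$, $r\in(1,q)$, and $\nu>0$,
\begin{gather}
\label{eq:K}
  \|Kf\|_{q'}\leq C\|f\|_1,\qquad \|K(a\times b)\|_s\leq C\|a\|_q\|b\|_s,
  \\
\label{eq:Ehrling}
  \bigl\||a|\,|b|\bigr\|_r\leq\|a\|_q\left(\nu\|b\|_{1,r}+C_{r,\nu}\|b\|_1\right).
\end{gather}
\end{lem}

\begin{proof}
The adjoint of $K$ maps $L^q$ to $W^{1,q}\subset L^\infty$, so $K$ maps $L^1$ to $L^{q'}$. Also, $K$ maps $L^{q/2}=L^p$ to $W^{1,p}\subset L^q$. H\"older's inequality now gives \eqref{eq:K}. If $1/t=1/r-1/q$, then $W^{1,r}\subset L^t$ is compact because $q>d$. Hence $\|b\|_t\leq\nu\|b\|_{1,r}+C_{r,\nu}\|b\|_1$, and H\"older's inequality gives \eqref{eq:Ehrling}.
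\end{proof}

\section{Distance to flat connections in a slice}
\label{sec:Kuranishi}
The Kuranishi map $a\mapsto a+\frac12K[a,a]$ is a continuous polynomial map on $W^{1,q}$ one-forms whose derivative at zero is the identity. Restricting its local inverse to $\bH^1$ gives an analytic, Lipschitz map $\varphi$ from a neighborhood of zero in $\bH^1$ to $W^{1,q}$, with $\varphi(0)=0$ and
\begin{equation}
\label{eq:Kuranishi}
  \varphi(h)=h-\tfrac12K[\varphi(h),\varphi(h)].
\end{equation}
This equation shows that $\Pi\varphi(h)=h$ and $D^*\varphi(h)=0$. It also shows that $\varphi(h)$ is smooth, since $W^{k,q}$ is closed under multiplication for $k\geq1$ and $K$ gains a derivative.

Let $Z:=\{h:F(\varphi(h))=0\}$. Call $\lambda\in(0,1]$ \emph{admissible} at $\Gamma_0$ if
\begin{equation}
\label{eq:Admissible}
  \dist(h,Z)\leq C\|F(\varphi(h))\|_2^\lambda\quad\text{for all small }h\in\bH^1.
\end{equation}
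An admissible $\lambda$ exists, by Theorem \ref{thm:Lojasiewicz} applied to the analytic function $h\mapsto\|F(\varphi(h))\|_2^2$.

\begin{prop}[Existence of a nearby flat connection]
\label{prop:Flat}
Let $\lambda$ be admissible and $\delta$ be small enough. If $a\in W^{1,p}$ obeys $D^*a=0$ and $\|a\|_q\leq\delta$, then
\begin{equation}
\label{eq:Near_family}
  \|a-\varphi(\Pi a)\|_{q'}\leq C\|F(a)\|_1,
\end{equation}
and there is a smooth one-form $c$ with
\[
  F(c)=0,\qquad\|c\|_q\leq C\delta,\qquad\|a-c\|_{q'}\leq C\left(\|F(a)\|_1+\|F(a)\|_1^\lambda\right).
\]
\end{prop}

\begin{proof}
Write $h=\Pi a$ and $\varphi=\varphi(h)$, so $|h|+\|\varphi\|_\infty\leq C\delta$. By \eqref{eq:Hodge},
\begin{equation}
\label{eq:Key}
  a=h-\tfrac12K[a,a]+KF(a).
\end{equation}
Subtracting \eqref{eq:Kuranishi} gives
\[
  a-\varphi=KF(a)-\tfrac12K[a+\varphi,a-\varphi].
\]
By \eqref{eq:K}, we get $\|a-\varphi\|_{q'}\leq C\|F(a)\|_1+C\delta\|a-\varphi\|_{q'}$, and \eqref{eq:Near_family} follows by absorption.

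Next we bound the curvature of $\varphi$. Equation \eqref{eq:Key} also holds with $\varphi$ in place of $a$, so $KF(\varphi)=0$ by \eqref{eq:Kuranishi}. The Hodge decomposition of two-forms and the Bianchi identity then give
\[
  F(\varphi)=\Pi F(\varphi)+D^*\cG DF(\varphi)=\Pi F(\varphi)-D^*\cG[\varphi,F(\varphi)].
\]
The last term has $L^2$ norm at most $C\delta\|F(\varphi)\|_2$, and we absorb it. Using \eqref{eq:Difference}, $\Pi D=0$, and \eqref{eq:Near_family}, we obtain
\[
  \|F(\varphi)\|_2\leq2|\Pi F(\varphi)|\leq C\|F(a)\|_1+C\|a+\varphi\|_q\|a-\varphi\|_{q'}\leq C\|F(a)\|_1.
\]
Since $Z$ is closed near zero and contains zero, it has a point $k$ nearest to $h$, and $|k|\leq2|h|$. Set $c=\varphi(k)$. Then $\|c\|_q\leq C\delta$, while \eqref{eq:Admissible} gives $\|\varphi-c\|_{q'}\leq C|h-k|\leq C\|F(a)\|_1^\lambda$. Adding \eqref{eq:Near_family} finishes the proof.
\end{proof}

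\section{Transformation to Coulomb gauge with uniform constants}
\label{sec:Gauge}
The point of the next result is that its constants do not depend on $c$.

\begin{prop}[Coulomb gauge relative to a varying flat connection]
\label{prop:Gauge}
Let $\delta$ be small enough. If $a\in W^{1,p}$, and $c$ is smooth with $F(c)=0$, and $\|a\|_q,\|c\|_q\leq\delta$, then there is $v\in\Aut^{2,p}(P)$ such that $b:=v(a)-c$ obeys
\[
  d_c^*b=0,\qquad\|b\|_q\leq C\delta,\qquad\|b\|_{q'}\leq C\|a-c\|_{q'}.
\]
\end{prop}

\begin{proof}
In view of \eqref{eq:Symmetry}, we keep $a$ fixed and transform $c$.

\begin{step}[Solution modulo $\bH^0$]
Let $W$ be the space of $W^{1,q}$ sections $\xi$ of $\ad P$ with $\Pi\xi=0$. The map
\[
  W\times L^q\times L^q\ni(\xi,a,c)\mapsto\cG d_a^*\bigl(a-e^\xi(c)\bigr)\in W
\]
is smooth, because $\cG D^*$ maps $L^q$ to $W^{1,q}$ and $\cG$ maps $L^p$ to $W^{2,p}\subset W^{1,q}$. It vanishes at the origin, where its derivative in $\xi$ is $-\cG D^*D=-\mathrm{id}$. The Implicit Function Theorem gives a smooth map $\xi(a,c)$, defined near the origin, with bounded derivative, such that $\xi(0,0)=0$ and $d_a^*(a-e^{\xi(a,c)}(c))\in\bH^0$.

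The stabilizer $S=\{\sigma:D\sigma=0\}$ of $\Gamma_0$ is a compact Lie group of smooth gauge transformations with Lie algebra $\bH^0$. It acts by $\sigma(c)=\sigma^{-1}c\sigma$, preserving the $L^q$ norm. For the given $a,c$ and for $\sigma\in S$, set
\[
  \xi_\sigma:=\xi(a,\sigma(c)),\qquad u_\sigma:=\sigma e^{\xi_\sigma},\qquad c_\sigma:=u_\sigma(c),\qquad b_\sigma:=a-c_\sigma.
\]
Then
\begin{equation}
\label{eq:Family}
  \|\xi_\sigma\|_{1,q}+\|c_\sigma\|_q\leq C\delta,\qquad F(c_\sigma)=0,\qquad d_a^*b_\sigma\in\bH^0.
\end{equation}
As $K$ annihilates $\bH^0$, the last property gives
\begin{equation}
\label{eq:Exact_part}
  KD^*b_\sigma=-K(a\times b_\sigma).
\end{equation}
\end{step}

\begin{step}[Minimization over the stabilizer]
From now on, let $\sigma$ minimize $\|b_\sigma\|_2$ over $S$. We claim that $\tau:=d_a^*b_\sigma\in\bH^0$ is zero. Let a dot denote the derivative at $t=0$ along the path $\sigma e^{t\tau}$ in $S$. The derivative of $\sigma(c)$ is $[\sigma(c),\tau]$, so $\|\dot\xi_\sigma\|_{1,q}\leq C\delta\|\tau\|_2$. Therefore
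\[
  \eta:=u_\sigma^{-1}\dot u_\sigma=e^{-\xi_\sigma}\tau e^{\xi_\sigma}+\int_0^1e^{-s\xi_\sigma}\dot\xi_\sigma e^{s\xi_\sigma}\,ds
\]
belongs to $W^{1,q}$ and obeys $\|\eta-\tau\|_2\leq C\delta\|\tau\|_2$. Since $\dot b_\sigma=-d_{c_\sigma}\eta$, minimality and \eqref{eq:Symmetry} yield
\[
  0=(b_\sigma,d_{c_\sigma}\eta)=(\tau,\eta)\geq(1-C\delta)\|\tau\|_2^2.
\]
Hence $\tau=0$, that is, $d_{c_\sigma}^*(a-c_\sigma)=0$.
\end{step}

\begin{step}[Estimate at the identity of $S$]
Write $\xi=\xi_1$ and $b_1=a-c-D\xi-R$, where
\[
  R=\bigl(e^{-\xi}ce^\xi-c\bigr)+\int_0^1\bigl(e^{-s\xi}(D\xi)e^{s\xi}-D\xi\bigr)\,ds.
\]
Pointwise, $|R|\leq C(|c|+|D\xi|)|\xi|$. By \eqref{eq:Ehrling} with $r=q'$ and the identity $\xi=\cG D^*D\xi$,
\[
  \|R\|_{q'}\leq C\delta\|\xi\|_{1,q'}\leq C\delta\|D\xi\|_{q'}.
\]
The operator $KD^*$ is bounded on $L^{q'}$ and fixes $D\xi$. Thus \eqref{eq:Exact_part} for $b_1$ reads $D\xi=KD^*(a-c-R)+K(a\times b_1)$, and \eqref{eq:K} gives $\|D\xi\|_{q'}\leq C\|a-c\|_{q'}+C\delta\|D\xi\|_{q'}$. After absorption, we conclude that
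\begin{equation}
\label{eq:b1}
  \|b_1\|_{q'}\leq C\|a-c\|_{q'}.
\end{equation}
\end{step}

\begin{step}[Estimate at the minimizer]
The form $w:=b_\sigma-b_1=c_1-c_\sigma$ is a difference of flat connections. By \eqref{eq:Difference}, \eqref{eq:Hodge}, and \eqref{eq:Exact_part},
\[
  w=\Pi w-\tfrac12K[c_1+c_\sigma,w]-K(a\times w).
\]
Hence $\|w\|_q\leq C\|w\|_2$, by \eqref{eq:K} and absorption. Expanding the inequality $\|b_1+w\|_2^2\leq\|b_1\|_2^2$ now gives
\[
  \|w\|_2^2\leq-2(b_1,w)\leq2\|b_1\|_{q'}\|w\|_q\leq C\|b_1\|_{q'}\|w\|_2.
\]
Since $q'<2$, it follows that $\|w\|_{q'}\leq C\|b_1\|_{q'}$, and so $\|b_\sigma\|_{q'}\leq C\|a-c\|_{q'}$ by \eqref{eq:b1}.
\end{step}

\begin{step}[Regularity]
Let $v:=u_\sigma^{-1}\in W^{1,q}$. Then $v(c_\sigma)=c$, so $b=v(a)-c=v^{-1}b_\sigma v$ has the three stated properties. It solves
\begin{equation}
\label{eq:System}
  Db=v^{-1}F(a)v-[c,b]-\tfrac12[b,b],\qquad D^*b=-c\times b.
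\end{equation}
The right-hand sides lie in $L^p$, so $b\in W^{1,p}$ by \eqref{eq:Hodge}. Multiplication by $W^{1,q}$ preserves $W^{1,p}$, so $Dv=v\cdot(b+c)-a\cdot v$ lies in $W^{1,p}$ and $v\in\Aut^{2,p}(P)$.
\end{step}

The proposition is proved.
\end{proof}

\section{Local and global estimates for the distance to flat connections}
\label{sec:Proofs}

\begin{proof}[Proof of the first assertion of Theorem \ref{mainthm:Local}]
Let $\lambda$ be any admissible exponent at $\Gamma_0$, and let $A=\Gamma_0+a$ with $\|a\|_q<\delta$. Norms of the curvature are gauge invariant, so by Proposition \ref{prop:Gauge} with $c=0$ we may assume instead that $D^*a=0$ and $\|a\|_q\leq C\delta$. Proposition \ref{prop:Flat} gives a smooth flat connection $\Gamma=\Gamma_0+c$. Proposition \ref{prop:Gauge}, applied to $a$ and $c$, gives $v$ such that $b=v(A)-\Gamma$ obeys \eqref{eq:Coulomb} and, for small $\delta$,
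\begin{equation}
\label{eq:Weak}
  \|b\|_q+\|c\|_q\leq1,\qquad\|b\|_1\leq C\left(\|F_A\|_1+\|F_A\|_1^\lambda\right).
\end{equation}
None of these choices involves $r$. For $r\in(1,p]$, equations \eqref{eq:Hodge} and \eqref{eq:System} imply
\[
  \|b\|_{1,r}\leq C_r\left(\|b\|_1+\|F_A\|_r+\bigl\|(|b|+|c|)\,|b|\bigr\|_r\right).
\]
Apply \eqref{eq:Ehrling} with $\nu=1/(2C_r)$ to the last term and absorb. With a larger $C_r$, we obtain $\|b\|_{1,r}\leq C_r(\|F_A\|_r+\|b\|_1)$. Together with \eqref{eq:Weak}, this is \eqref{eq:Main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:Global} and of Item \eqref{item:Uniform} in Theorem \ref{mainthm:Local}]
Each smooth flat connection is the center of an open $L^q$ ball on which the local estimate holds. Because $L^q$ is separable, countably many of these balls, $B_1,B_2,\ldots$, cover the set of smooth flat connections. (Take $B_j=\varnothing$ if that set is empty.) We claim that, for some $n$, every $W^{1,p}$ connection with $\|F_A\|_p<1/n$ is gauge equivalent to one in $B_1\cup\dots\cup B_n$.

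Otherwise, choose a counterexample $A^{(n)}$ for each $n$. By Theorem \ref{thm:Uhlenbeck}, after gauge transformations a subsequence converges weakly in $W^{1,p}$, and hence strongly in $L^q$. Its curvatures converge as distributions, so the limit is flat. By Lemma \ref{lem:Smooth}, one further gauge transformation makes the limit smooth, and it preserves convergence in $L^q$. The subsequence therefore eventually lies in a fixed ball $B_j$, a contradiction.

Take $\eps=1/n$, and take the smallest $\lambda$ and the largest $C_r$ belonging to $B_1,\ldots,B_n$. Since $\|F_A\|_1\leq C\|F_A\|_r$ and $\|F_A\|_r\leq C\|F_A\|_p\leq C$, inequalities \eqref{eq:Main} and \eqref{eq:Feehan} follow after enlarging $C_r$. If one value of $\lambda$ may be taken at every $\Gamma_0$, we use it for all of the balls.
\end{proof}

\section{The value of the exponent}
\label{sec:Exponent}
The local estimate holds for every admissible $\lambda$, so it remains to verify \eqref{eq:Admissible} with the stated exponents. We use the following consequence of \eqref{eq:Near_family}: \emph{if $a$ is a small flat connection in the slice, then $a=\varphi(\Pi a)$, and hence $\Pi a\in Z$.}

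\subsection{The Morse--Bott case}

\begin{proof}[Proof of Item \eqref{item:MB} in Theorem \ref{mainthm:Local}]
The Hessian of $\YM$ at $\Gamma_0$ is the quadratic form $\|Da\|_2^2$, whose kernel on the slice is $\bH^1$. The energy is locally constant on the critical manifold, so near $\Gamma_0$ that manifold consists of flat connections. Its tangent space at $\Gamma_0$ is $\bH^1$, so $\Pi$ maps each neighborhood of $\Gamma_0$ in it onto a neighborhood of zero in $\bH^1$. Thus $Z$ contains a neighborhood of zero, and \eqref{eq:Admissible} holds with $\lambda=1$.
\end{proof}

\subsection{Comparison with the gradient exponent}
This subsection serves only to match the value of $\lambda$ in \cite{Feehan}. That gradient exponents pass to a Lyapunov--Schmidt reduction is known; see Amdeberhan and H\`a \cite[Section 2]{AH} and the references there. The penalized minimization below is a standard use of Ekeland's idea \cite{Ekeland}.

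\begin{proof}[Proof of Item \eqref{item:Theta} in Theorem \ref{mainthm:Local}]
Let $V$ be the space of $W^{1,q}$ one-forms $w$ with $D^*w=0$ and $\Pi w=0$. By \eqref{eq:Hodge}, the self-adjoint projection $KD$ is the identity on $V$, and $\Pi_{\Gamma_0}=\Pi+KD$. The smooth map
\[
  \bH^1\times V\ni(h,w)\mapsto\cG KD\,d_{h+w}^*F(h+w)\in V
\]
vanishes at the origin, where its derivative in $w$ is the identity. The Implicit Function Theorem gives a smooth map $\psi=\psi(h)\in h+V$ with $\psi(0)=0$ and $KD\,d_\psi^*F(\psi)=0$. In particular,
\begin{equation}
\label{eq:Orthogonal}
  (F(\psi),d_\psi w)=0\quad\text{for all }w\in V.
\end{equation}
Hence $f(h):=\frac12\|F(\psi(h))\|_2^2$ has gradient $\Pi d_\psi^*F(\psi)=\Pi_{\Gamma_0}d_\psi^*F(\psi)$. By \eqref{eq:Gradient}, there are $\mu>0$ and a closed ball $B\subset\bH^1$ about zero such that $|\nabla(f^{1-\theta})|\geq2\mu$ at all points of $B$ where $f>0$.

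Given a small $h$, let $k$ minimize $f(k)^{1-\theta}+\mu|k-h|$ over $B$. Then $\mu|k-h|\leq f(h)^{1-\theta}$, so $k$ is an interior point. If $f(k)$ were positive, a short step in the direction $-\nabla f(k)$ would lower the minimum. So $\psi(k)$ is flat, $k\in Z$, and
\begin{equation}
\label{eq:Distance_psi}
  \dist(h,Z)\leq C\|F(\psi(h))\|_2^{2(1-\theta)}.
\end{equation}

Finally, put $w:=\varphi(h)-\psi(h)\in V$ and $E:=F(\psi)+d_\psi w$, so that $F(\varphi(h))=E+\frac12[w,w]$. By \eqref{eq:Orthogonal}, both $\|F(\psi)\|_2$ and $\|d_\psi w\|_2$ are at most $\|E\|_2$. We have $\|\psi\|_\infty+\|w\|_\infty\leq C|h|$ and $w=KDw=Kd_\psi w-K[\psi,w]$, so absorption gives $\|w\|_2\leq C\|E\|_2$. For small $h$, it follows that $\|[w,w]\|_2\leq C|h|\,\|E\|_2\leq\|E\|_2$, and therefore
\[
  \|F(\psi(h))\|_2\leq\|E\|_2\leq2\|F(\varphi(h))\|_2.
\]
With \eqref{eq:Distance_psi}, this shows that $2(1-\theta)$ is admissible.
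\end{proof}

\end{document}
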